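\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fields of eventually greedy numbers]{Fields of real numbers with eventually greedy best Egyptian underapproximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relative form of the conjecture of Erd\H{o}s and Graham that algebraic numbers have eventually greedy best Egyptian underapproximations. For a set of real numbers $\theta$ of Hausdorff dimension one, every positive transcendental number that is algebraic over $\mathbb{Q}(\theta)$ has this property. It follows that the recent theorem of Kova\v{c} and Tang on rational numbers extends to an uncountable field. More generally, the property can be imposed simultaneously on the values of any countable family of nonconstant positive analytic functions. The original conjecture remains open.
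\end{abstract}

\maketitle

\section{Introduction}

Among the sums of $n$ unit fractions,
\[
\frac1{b_1}+\frac1{b_2}+\cdots+\frac1{b_n},
\]
that are smaller than a given number $x>0$, there is a largest one \cite[Theorem~3]{Nathanson}. It is called the \emph{best $n$-term Egyptian underapproximation} of $x$. The obvious attempt to find it is \emph{greedy}: one keeps adding the largest unit fraction that leaves the sum below $x$. Curtiss \cite{Curtiss} and Takenouchi \cite{Takenouchi} showed that this succeeds for $x=1$ and every $n$, and further rational examples were found by Nathanson \cite{Nathanson} and Chu \cite{Chu}. It does not succeed in general. For $x=11/24$, the greedy sum $1/3+1/9$ loses to $1/4+1/5$.

Erd\H{o}s and Graham \cite[p.~31]{ErdosGraham} asserted that, for rational $x$ and all large $n$, the best $(n+1)$-term underapproximation arises from the best $n$-term one by a greedy step. They went on to write:
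\begin{quote}
\emph{An attractive conjecture is that this also holds for any algebraic number as well.}
\end{quote}
The assertion about rational numbers was recently proved by Kova\v{c} and Tang \cite[Theorem~1]{KovacTang}. They also exhibited a Liouville number with the same property \cite[Example~2]{KovacTang}, and they left the algebraic case open. On the other hand, Kova\v{c} \cite{Kovac} had shown that the numbers with this property form a null set. The conjecture therefore places a whole real closed field inside a very thin set whose definition has no visible compatibility with algebraic operations. We ask whether such a thing is possible at all, even for one field larger than $\mathbb{Q}$.

Following \cite{KovacTang}, we treat two conventions. For $\sigma\in\{\leq,<\}$, let $\mathcal{E}_n^\sigma$ consist of the integer tuples $\bb=(b_1,\ldots,b_n)$ with $b_1\geq2$ that are nondecreasing or strictly increasing, respectively. Put
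\[
r(\bb):=\sum_{i=1}^n\frac1{b_i},\quad
E_n^\sigma:=r(\mathcal{E}_n^\sigma),\quad
R_n^\sigma(x):=\max\{r\in E_n^\sigma: r<x\},
\]
where $E_0^\sigma=\{0\}$. We call $x$ \emph{eventually greedy} if, for each of the two conventions, there is a sequence $(b_i)_{i\geq1}$ such that
\[
(b_1,\ldots,b_n)\in\mathcal{E}_n^\sigma,\quad
R_n^\sigma(x)=\sum_{i=1}^n\frac1{b_i},\quad
b_{n+1}=\Bigl\lfloor\frac1{x-R_n^\sigma(x)}\Bigr\rfloor+1
\]
for all sufficiently large $n$.

Our main result says that no countable system of analytic relations obstructs this property.

\begin{theorem}\label{thm:main}
Let $f_j\colon U_j\to(0,\infty)$, $j\geq1$, be nonconstant real-analytic functions on open intervals. Every nonempty open interval carries a Borel probability measure $\mu$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\mu$-almost every $\theta$, the number $f_j(\theta)$ is eventually greedy for every $j$ such that $\theta\in U_j$.
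\item There is a constant $C$ such that every interval $J$ of length $|J|\leq1/2$ satisfies
\[
\mu(J)\leq C|J|\exp\bigl(C\sqrt{\log(1/|J|)}\bigr).
\]
\end{enumerate}
In particular, the numbers $\theta$ described in \textup{(i)} form a set of Hausdorff dimension one.
\end{theorem}

Applied to algebraic functions, it gives the following relative form of the conjecture.

\begin{theorem}\label{thm:fields}
Let $\mathbb{K}$ be a countable subfield of $\mathbb{R}$. There is a set of Hausdorff dimension one of numbers $\theta$, transcendental over $\mathbb{K}$, with the following property. Every positive number that is algebraic over $\mathbb{K}(\theta)$, but not over $\mathbb{K}$, is eventually greedy, is normal in every integer base, and has irrationality exponent $2$.
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an uncountable real closed subfield of $\mathbb{R}$ in which every positive transcendental element is eventually greedy.
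\item There is an uncountable subfield of $\mathbb{R}$ in which every positive element is eventually greedy.
\item There are arbitrarily small $\theta>0$ such that $\alpha+\theta$ is eventually greedy for every algebraic $\alpha>0$.
\item Every positive number is a sum of two eventually greedy numbers, and also a product of two such numbers.
\end{enumerate}
\end{corollary}

Part (iv) is an analogue of a theorem of Erd\H{o}s \cite{Erdos} on Liouville numbers. The form of Theorem~\ref{thm:main} is familiar from the winning sets of Schmidt \cite{Schmidt} and the large intersection classes of Falconer \cite{Falconer}, although we use neither theory.

We do not settle the conjecture of Erd\H{o}s and Graham itself, and we decide it for no irrational algebraic number. Theorem~\ref{thm:fields} does limit the ways in which it could be refuted. The numbers in that theorem satisfy the conclusions of Roth's theorem and of Borel's normality conjecture. Hence these two properties, even when they are known for all irrational elements of a field, cannot force the field to contain a counterexample.

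%%%%%

\section{Scheme of the proof of Theorem~\ref{thm:main}}

\subsection{Sharing the scales}
Suppose that $s=R_n^\sigma(x)$ and that $x-s$ has order $1/\tau$. The greedy sums $s+1/a$ near $x$ form a grid with mesh of order $\tau^{-2}$. If we place $x$ at a distance of order $\tau^{-2}e^{-\beta}$ to the right of a typical grid point, then this point is hard to beat. We call $\beta$ the \emph{boost}. A boost of size $(\log\tau)^{0.1}$ turns out to be enough to repeat the procedure forever.

For $x=f(\theta)$, this restricts $\theta$ only at scales close to $\exp(-B2^n)$, where $B$ is a constant, the \emph{rate} of $f$. Several functions can therefore be served in turn, provided that no ratio of two rates is a power of $2$.

The rates cannot be chosen freely. For instance, underapproximations of $x$ are inherited by $x/2$ and by $x+1/3$, so a boost for one function may promote a competing sum for another. The main point of the proof is a dichotomy for a new function whose rate resonates with that of an old one. Either one larger boost destroys the resonance, or the two functions are related by an exact identity $g=f/m+q$, with $m$ a positive integer and $q$ rational, and can be served together.

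\subsection{Two elementary lemmas}
We omit $\sigma$ from the notation and write
\[
T_n(x):=\frac1{x-R_n(x)},\quad d_n(x):=\dist(x,E_n).
\]

\begin{lemma}\label{lem:elementary}
The following statements hold in both conventions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\bb\in\mathcal{E}_n$ and $0\leq m<n$, then $b_{m+1}\leq n/\bigl(r(\bb)-r(b_1,\ldots,b_m)\bigr)$.
\item The closure of $E_n$ is $E_0\cup\cdots\cup E_n$. Thus $T_n(x)$ is nondecreasing and $d_n(x)$ is nonincreasing in $n$.
\item If $n\geq1$ and $T_n(x)\geq4n+4$, then every $\bb\in\mathcal{E}_n$ with sum $R_n(x)$ has $b_n\leq T_n(x)$, and $T_{n+1}(x)\geq T_n(x)^2$.
\item $\liminf_{n\to\infty}2^{-n}\log T_n(x)>0$ for every $x>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the entries are ordered. For (ii), every sequence of tuples has a subsequence along which some initial entries are constant and the others tend to infinity. Conversely, arbitrarily large entries can be appended to any tuple.

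In (iii), let $b_k$ begin the final block of equal entries, or of consecutive entries if $\sigma$ is $<$. If $b_k>2$, then lowering it by one gives another tuple in $\mathcal{E}_n$, whose sum must be at least $x$. In that case $b_k(b_k-1)\leq T_n(x)$. Consequently, $b_n\leq n+1+\sqrt{T_n(x)}\leq T_n(x)$ in all cases. We may therefore append the greedy denominator, and it leaves an error smaller than $T_n(x)^{-2}$.

For (iv), use the denominators $2,3,\ldots$ for as long as possible and then continue greedily.
\end{proof}

We also need a crude bound for integer points near a curve. Much sharper bounds are known \cite{HuxleySargos}, and differencing was already used to compare greedy and nongreedy sums in \cite{Kovac}. Let $\|t\|$ be the distance from $t$ to $\mathbb{Z}$.

\begin{lemma}\label{lem:lattice}
Let $H\geq2$, $N\geq H^8$, and $1/(HN^2)\leq\kappa\leq H/N$. If a $C^2$ function $G$ satisfies $\kappa\leq|G''|\leq H\kappa$ on an interval of length at most $N$, then $\|G(a)\|\leq H^{-8}$ for only $O(N/H)$ integers $a$ in that interval.
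\end{lemma}

\begin{proof}
Put $q=\lfloor N/H^5\rfloor$ and let $h$ range over $q,2q,\ldots,\lfloor H\rfloor q$. By considering residue classes modulo $q$, we see that for all but $O(N/H)$ solutions $a$ some $a+h$ is also a solution. In that case $\|G(a+h)-G(a)\|\leq2H^{-8}$. The derivative of $G(a+h)-G(a)$ has constant sign, and its modulus lies in $[h\kappa,hH\kappa]$. Hence each $h$ accounts for
\[
\ll(NhH\kappa+1)\Bigl(\frac{H^{-8}}{h\kappa}+1\Bigr)\ll\frac N{H^2}
\]
integers $a$.
\end{proof}

%%%%%

\section{Complete proof of Theorem~\ref{thm:main}}

Let $\lambda_*$ be a sufficiently large absolute constant. Implied constants are absolute up to the end of the proof of Lemma~\ref{lem:standard}. The decimal exponents below have not been optimized.

\subsection{Anchors}
Given positive numbers $\tau_0,\ldots,\tau_{n-1}$, define the \emph{weight} of $r\in E_n$ by
\[
w(r):=\sup_{\bb\in\mathcal{E}_n,\ r(\bb)=r}\ \prod_{m=0}^{n-1}\min\Bigl\{1,\frac{\tau_m}{b_{m+1}}\Bigr\}^2.
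\]
Let $\lambda\geq\lambda_*$ and $1\leq n\leq\lambda^{0.01}$. An \emph{anchor} of level $n$ and scale $\tau=e^\lambda$ is a point $s\in E_n$, equipped with numbers $\tau_0,\ldots,\tau_{n-1}$, such that:
\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{(A\arabic*)}]
\item\label{A1} $|r-s|>4/\tau$ for every $r\in E_n\setminus\{s\}$;
\item\label{A2} $d_m(y)\geq1/\tau_m$ for every $m<n$ and $y\in[s,s+4/\tau]$;
\item\label{A3} $\sum_{r\in E_n\setminus\{s\}}w(r)/|r-s|\leq\tau\exp(-\lambda^{0.05})$.
\end{enumerate}
Its \emph{window} is $W:=[s+1/\tau,s+2/\tau]$. By \ref{A1}, we have $R_n(x)=s$ for every $x\in W$. Lemma~\ref{lem:elementary}\,(iii), applied at $s+4/\tau$, shows that any integer $a\geq\tau/2$ can be appended to any tuple in $\mathcal{E}_n$ with sum $s$.

\begin{lemma}\label{lem:successor}
For every anchor one can choose a measurable set $Z\subseteq W$ with $|Z|\leq\exp(-\lambda^{0.6})|W|$, and declare some integers $a\in[\tau/2,\tau]$ \emph{safe}, so that the following hold.
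\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a$ is safe and $\tau^2\exp(\lambda^{0.09})\leq\tau'\leq\tau^3$, then $s+1/a$ is an anchor of level $n+1$ and scale $\tau'$.
\item If $J\subseteq W$ is an interval with $|J|\geq\tau^{-2}\exp(\lambda^{0.7})$, then the number of unsafe $a$ with $s+1/a\in J$ is
\[
\ll\tau^2\bigl(|J\cap Z|+\exp(-\lambda^{0.04})|J|\bigr).
\]
\end{enumerate}
\end{lemma}

The anchors in (i) will be called \emph{successors} of $s$.

\begin{proof}
Put $\tau_n=2\tau$, $\omega(b)=\min\{1,2\tau/b\}^2$, and $\zeta=\exp(-\lambda^{0.05})$. For $r\in E_n\setminus\{s\}$ let $t_r=1/|r-s|$, so that
\begin{equation}\label{eq:tr}
t_r<\frac\tau4,\quad \sum_r w(r)t_r\leq\zeta\tau.
\end{equation}
Call $(r,b)$ a \emph{competitor} if $r\neq s$ and some tuple in $\mathcal{E}_{n+1}$ has last entry $b$ and sum $r+1/b$. Define
\[
\Psi(y):=\sum_{\text{competitors }(r,b)}\frac{w(r)\omega(b)}{|y-r-1/b|+\tau^{-2}},
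\]
and declare $a$ safe if $\Psi(s+1/a)\leq\zeta^{1/2}\tau^2$.

Let $a$ be safe and $s'=s+1/a$. On $[s+1/(2\tau),s+3/\tau]$ we have $d_m\geq1/\tau_m$ for every $m\leq n$, which gives \ref{A2} for $s'$. Suppose that a tuple in $\mathcal{E}_{n+1}$ has a sum different from $s'$ but within $\tau^{-2}/2$ of it. This sum is not of the form $s+1/b$, so the tuple defines a competitor. Lemma~\ref{lem:elementary}\,(i) gives $b_{m+1}\leq(n+1)\tau_m$, whence
\[
\Psi(s')\geq\tfrac12(n+1)^{-2n-2}\tau^2>\zeta^{1/2}\tau^2.
\]
Thus there is no such tuple, and \ref{A1} holds for $s'$. It also follows that the sum in \ref{A3} for $s'$ is at most
\[
3\Psi(s')+\sum_{b\neq a}\omega(b)\frac{ab}{|a-b|}\ll\lambda\tau^2.
\]
Since $n+1\leq(2\lambda)^{0.01}$, this proves (i).

For (ii), call a competitor \emph{close} if $r<s$ and $t_r/3\leq b\leq4t_r$. All other competitors satisfy $|y-r-1/b|\geq1/(4t_r)$ for $y\in W$. As $\sum_b\omega(b)\ll\tau$, they contribute $O(\zeta\tau^2)$ to $\Psi(y)$, by \eqref{eq:tr}.

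For fixed $r$, the close points $r+1/b$ are $\gg t_r^{-2}$ apart. If $J\subseteq W$ is an interval and $\rho>0$, then the number of these points within $\rho$ of $y$ has integral $O(\rho(1+|J|t_r^2))$ over $y\in J$. Summing over $O(\lambda)$ dyadic values of $\rho$, we find that they contribute
\begin{equation}\label{eq:close}
\ll\lambda w(r)\bigl(t_r^2+|J|^{-1}\bigr)
\end{equation}
to the mean value of $\Psi$ on $J$.

Let $\Psi_0$ be the part of $\Psi$ coming from close competitors with $t_r^2<\tau^2\exp(-\lambda^{0.7})$. By \eqref{eq:tr} and \eqref{eq:close}, the mean value of $\Psi-\Psi_0$ on any interval $J$ as in (ii) is $O(\lambda\zeta\tau^2)$.

We estimate $\Psi_0$ only on the whole window. The points $r$ with $t_r\geq\tau^{1/(2n)}$ have total weight at most $\tau^{1-1/(2n)}$. Any other $r$ occurring in a close competitor is the sum of a tuple with entries at most $4\tau^{1/(2n)}$, and there are at most $4^n\tau^{1/2}$ such tuples. By \eqref{eq:close}, the mean value of $\Psi_0$ on $W$ is therefore
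\[
\ll\lambda\bigl(\tau^2\exp(-\tfrac12\lambda^{0.7})+\tau^{2-1/(2n)}+4^n\tau^{3/2}\bigr)
\ll\lambda\tau^2\exp(-\tfrac12\lambda^{0.7}).
\]
Hence $Z:=\{y\in W:\Psi_0(y)>\zeta\tau^2\}$ is as small as required.

If $a$ is unsafe, then $\Psi>\zeta^{1/2}\tau^2/2$ within $\tau^{-2}/4$ of $s+1/a$. These neighborhoods are disjoint, and at their points outside $Z$ we have $\Psi-\Psi_0>\zeta^{1/2}\tau^2/4$. Markov's inequality on $J$ now gives (ii).
\end{proof}

\subsection{States and moves}
A \emph{target} is a nonconstant positive analytic function on an open interval, together with one of the two conventions. All notions applied to its values refer to that convention.

A \emph{state} consists of a compact interval $I$, numbers $\lambda_*\leq\lambda_1<\cdots<\lambda_p$, and at most $\lambda_1$ targets defined on $I$ and divided into $p$ groups. Every target $g$ has an anchor $s_g$, with scale $\tau_g$, window $W_g$, and set $Z_g$ from Lemma~\ref{lem:successor}. We require the following.
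\begin{enumerate}[label=\textup{(S\arabic*)},ref=\textup{(S\arabic*)}]
\item\label{S1} Every target satisfies $g(I)\subseteq W_g$. On $I$ we have $1/\lambda_1\leq|g'|\leq\lambda_1$ and $\max|g'|\leq2\min|g'|$.
\item\label{S2} The $i$th group has a \emph{head} $f$ with $\tau_f=e^{\lambda_i}$. For each member $g$ of this group there is an integer $m\geq1$ such that
\[
g-s_g=\frac{f-s_f}m\quad\text{on }I,\qquad\tau_g=m\tau_f.
\]
The head of the last group maps $I$ onto its window.
\item\label{S3} $\lambda_{i+1}-\lambda_i\geq\lambda_i^{0.8}$ for $i<p$, and $2\lambda_1-\lambda_p\geq\lambda_p^{0.8}$.
\item\label{S4} Every $g$ in the $i$th group satisfies
\[
|I\cap g^{-1}(Z_g)|\leq2|I|\exp\bigl(-\lambda_i^{0.6}+(\lambda_p-\lambda_i)\lambda_i^{-0.45}\bigr).
\]
\end{enumerate}
Note that $m\leq\lambda_1^2$ and that $\log(1/|I|)$ differs from $\lambda_p$ by at most $\log\lambda_1$. Also, the right-hand side in \ref{S4} never exceeds $2|I|\exp(-\lambda_1^{0.6}/2)$.

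A \emph{move} with boost $\beta\leq\lambda_1^{0.3}$ is a random choice among finitely many new states, subject to these rules:
\begin{itemize}
\item the new intervals $I'\subseteq I$ are disjoint, and each is chosen with probability at most $C_0e^\beta|I'|/|I|$, where $C_0$ is a large absolute constant;
\item the last number $\lambda_p$ of the list is succeeded by one that is at least $\lambda_p+\lambda_p^{0.8}$;
\item every old target is retained, either with its old anchor or with a successor.
\end{itemize}

Here is the basic example. Let $f$ be the head of the first group, write $s=s_f$ and $\tau=\tau_f$, and put $\tau'=\tau^2e^\beta$. An integer $a$ is a \emph{candidate} if $[s+1/a,s+1/a+\tau^{-2}]\subseteq f(I)$. Given a candidate, set
\[
I':=I\cap f^{-1}\Bigl(\Bigl[s+\frac1a+\frac1{\tau'},\,s+\frac1a+\frac2{\tau'}\Bigr]\Bigr).
\]
Assign to every member $g$ of the first group the point $s_g+1/(ma)$ and the scale $m\tau'$, and make this group the last one. The new list of numbers is $\lambda_2,\ldots,\lambda_p,2\lambda_1+\beta$. Call $a$ \emph{legal} if all the integers $ma$ are safe for the respective anchors and the result is a state.

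\begin{lemma}\label{lem:standard}
If $\lambda_1^{0.1}\leq\beta\leq\lambda_1^{0.3}$, then at least $99\%$ of the candidates are legal, and the uniform choice of a legal candidate is a move with boost $\beta$.
\end{lemma}

We call it the \emph{standard move} with boost $\beta$.

\begin{proof}
By \ref{S1}--\ref{S3},
\[
|f(I)|\geq\lambda_1^{-2}e^{-\lambda_p}\geq\lambda_1^{-2}\tau^{-2}\exp(\lambda_1^{0.8}).
\]
The candidates thus form a long run of $A\asymp\tau^2|f(I)|$ consecutive integers. The intervals $I'$ are disjoint, their lengths are $\asymp e^{-\beta}|I|/A$, and consecutive ones are $\asymp|I|/A$ apart.

For $g$ in the first group, apply Lemma~\ref{lem:successor}\,(ii) to $J=g(I)$. By \ref{S4}, the integer $ma$ is unsafe for only $O(mA\exp(-\lambda_1^{0.04}))$ candidates. For the other candidates we obtain a successor, since $m\tau'$ lies in the range allowed by Lemma~\ref{lem:successor}\,(i).

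Conditions \ref{S1} and \ref{S2} persist. So does \ref{S3}, because for $p\geq2$,
\[
2\lambda_2-(2\lambda_1+\beta)\geq2\lambda_1^{0.8}-\lambda_1^{0.3}\geq(2\lambda_1+\beta)^{0.8}.
\]
Each member of the moved group maps $I'$ onto its new window, so it satisfies \ref{S4}. For any other target, the proportion allowed in \ref{S4} grows by a factor of at least $\exp(\lambda_1^{0.35})$. By Markov's inequality, it is exceeded for only $O(A\exp(\beta-\lambda_1^{0.35}))$ candidates. Summing over at most $\lambda_1$ targets completes the proof.
\end{proof}

An infinite sequence of moves from a fixed state produces nested intervals shrinking to a random point $\theta$. Let $J$ be a short interval and put $L=\log(1/|J|)$. On every trajectory, select the first interval of length at most $|J|$. Distinct selected intervals are disjoint, and those meeting $J$ have total length at most $3|J|$. All moves leading to them start from states with $\lambda_p\leq2L$. Consequently,
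\begin{equation}\label{eq:mass}
\mathbb{P}(\theta\in J)\ll|J|\,\sup\prod C_0e^\beta,
\end{equation}
where the product is over the moves made while $\lambda_p\leq2L$, the supremum is over trajectories, and the implied constant depends on the initial state.

The \emph{plain process} always makes the standard move with boost $\lambda_1^{0.1}$. Its scales are deterministic. The scale of a head $f$ at level $k$ is
\begin{equation}\label{eq:rate}
\exp\bigl(B_f2^k+O(2^{0.1k})\bigr)
\end{equation}
for some $B_f>0$. We say that two positive numbers \emph{resonate} if their ratio is an integer power of $2$. By \ref{S3}, the rates $B_f$ of different heads do not resonate.

We will also alter the plain process by using a boost $M$ in one standard move, made at a prescribed time. The unaltered process corresponds to $M=0$. In both cases $\lambda_1$ at least doubles every $p$ moves, so \eqref{eq:mass} gives
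\begin{equation}\label{eq:plain-mass}
\mathbb{P}(\theta\in J)\ll|J|\exp\bigl(M+O(L^{0.1})\bigr),
\end{equation}
with constants depending only on the initial state. In particular, the law of $\theta$ has no atoms.

\subsection{Typical points}
The next estimates concern a function that is not being served by the process. Define a measure
\[
\nu_n:=\sum_{\bb\in\mathcal{E}_n}\Bigl(\prod_{i=1}^n\frac1{b_i\log^2b_i}\Bigr)\delta_{r(\bb)},
\]
whose total mass is at most $3^n$. An irrational number $x>0$ is \emph{$(M,\eta_0)$-typical} if
\begin{equation}\label{eq:typical}
\nu_n([x-\eta,x+\eta])\leq4^n\eta\exp\bigl(M+(\log(1/\eta))^{0.11}\bigr)
\end{equation}
for all $n\geq1$ and $0<\eta\leq\eta_0$. It is \emph{typical} if it is $(0,\eta_0)$-typical for some $\eta_0\in(0,1)$. Condition \eqref{eq:typical} bounds $|x-r(\bb)|\prod_ib_i$ from below. It thus replaces the integrality of the cleared numerators used for rational numbers in \cite{KovacTang}.

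Let $g$ be a target with $g'\neq0$ on the initial interval, and put $x=g(\theta)$. By \eqref{eq:plain-mass} and Fubini's theorem, the expectation of $\nu_n([x-e^{-j},x+e^{-j}])$ is $\ll3^n\exp(-j+M+O(j^{0.1}))$. Markov's inequality, summed over $n$ and $j$, yields
\begin{equation}\label{eq:atypical}
\mathbb{P}\bigl(g(\theta)\text{ is not }(M,\eta_0)\text{-typical}\bigr)\ll\exp\bigl(-\tfrac12(\log(1/\eta_0))^{0.11}\bigr),
\end{equation}
uniformly in $M$ and in the time of the alteration. In the plain process, $g(\theta)$ is almost surely typical.

Put
\[
h_n:=\log T_n(x),\quad \Lambda_n:=\log\frac1{d_n(x)}\geq h_n,\quad S_n:=h_n-\sum_{m<n}h_m,
\]
and note that
\begin{equation}\label{eq:increment}
S_{n+1}-S_n=h_{n+1}-2h_n.
\end{equation}

\begin{lemma}\label{lem:budget}
Let $x$ be $(M,\eta_0)$-typical. If $n\geq2x$, $T_n\geq\max\{2T_{n-1},1/\eta_0\}$, and $h_n\geq\max\{n^{100},\lambda_*\}$, then
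\[
\Lambda_n-h_n+S_n\leq M+2\Lambda_n^{0.11}.
\]
\end{lemma}

\begin{proof}
The point of $E_0\cup\cdots\cup E_n$ nearest to $x$ is $r(\bb)$ for some $\bb\in\mathcal{E}_k$ with $1\leq k\leq n$. All proper partial sums of $\bb$ lie below $x$, so
\[
r(\bb)-r(b_1,\ldots,b_m)\geq\frac1{T_m}-\frac1{T_n}\geq\frac1{2T_m}\quad\text{for }m<k.
\]
By Lemma~\ref{lem:elementary}\,(i), $b_{m+1}\leq2nT_m$. Since $2nT_m\geq4$ for every $m$, the $\nu_k$-mass of this point is at least $\prod_{m<n}(2nT_m)^{-1}(2\Lambda_n)^{-2}$. Compare this with \eqref{eq:typical} for $\eta=d_n(x)$ and take logarithms.
\end{proof}

Let $x$ be typical. By Lemma~\ref{lem:elementary}, Lemma~\ref{lem:budget} applies for all large $n$, and the increments \eqref{eq:increment} are eventually nonnegative. Thus $S_n$ is bounded below, and we deduce that
\[
\Lambda_n-h_n\ll h_n^{0.11},\quad 0\leq h_{n+1}-2h_n\ll h_{n+1}^{0.11}
\]
for large $n$. It follows that $B(x):=\lim_{n}2^{-n}h_n$ is finite and positive, and that $h_n=B(x)2^n+O(2^{0.11n})$.

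Write $u\lessapprox v$ if $u\leq v\exp(O(2^{0.11n}))$, and $u\approx v$ if this holds in both directions. The constants may depend on the point and on the functions involved. With
\[
X_n=X_n(x):=\exp(B(x)2^n),
\]
we have shown that
\begin{equation}\label{eq:profile}
T_n(x)\approx\frac1{d_n(x)}\approx\prod_{m<n}\frac1{d_m(x)}\approx X_n.
\end{equation}
Finally, put $\rho(X):=X^{-1}\exp(-(\log X)^{0.2})$.

\begin{lemma}\label{lem:typical}
Let $x$ be typical and let $n$ be sufficiently large.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X_n^{-2}\leq\eta\leq X_n^{-2/3}$, then the number of $\bb\in\mathcal{E}_n$ with $|r(\bb)-x|\leq\eta$ is $\lessapprox\eta X_n$, and each of them has $\prod_ib_i\lessapprox X_n$. If $\eta\approx X_n^{-1}$, then also $b_n\approx X_{n-1}$.
\item Suppose that $s\in E_n$, that $|s-x|\lessapprox X_n^{-1}$, and that no other point of $E_n$ is within $\rho(X_n)$ of $s$. Then $s$ is an anchor of level $n$ and any scale between $X_n\exp((\log X_n)^{0.25})$ and $X_n^2$.
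\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\eta\leq d_{n-1}(x)/2$, so Lemma~\ref{lem:elementary}\,(i) gives $b_{m+1}\leq2n/d_m(x)$. By \eqref{eq:profile}, each tuple has $\prod_ib_i\lessapprox X_n$ and contributes $\gtrapprox X_n^{-1}$ to $\nu_n$. The count now follows from \eqref{eq:typical}. If $\eta\approx X_n^{-1}$, then \eqref{eq:typical} also gives $\prod_ib_i\gtrapprox X_n=X_{n-1}^2$. Both $b_n$ and $\prod_{i<n}b_i$ are $\lessapprox X_{n-1}$, so $b_n\approx X_{n-1}$.

In (ii) take $\tau_m=2+2/d_m(x)$. Conditions \ref{A1} and \ref{A2} are clear. Since
\[
\min\Bigl\{1,\frac{\tau_m}b\Bigr\}^2\ll\frac{\tau_m\log^2\tau_m}{b\log^2b},
\]
we have $w(r)\lessapprox X_n\nu_n(\{r\})$. For every $\eta\geq\rho(X_n)$, the points within $\eta$ of $s$ therefore have total weight $\lessapprox\eta X_n+1$. Here we use \eqref{eq:typical} for small $\eta$ and the total mass of $\nu_n$ otherwise. A dyadic decomposition shows that the sum in \ref{A3} is $\lessapprox1/\rho(X_n)$, which suffices.
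\end{proof}

\subsection{Near coincidences}
The following lemma says that a sum can be exceptionally close to the image of a greedy sum only if an even closer coincidence occurred one step earlier.

\begin{lemma}\label{lem:coincidence}
Let $f$ and $g$ be targets with nonvanishing derivatives on the initial interval, and put $\phi=g\circ f^{-1}$. In the plain process, the following holds almost surely, with $x=f(\theta)$ and $y=g(\theta)$.

Suppose that $B(x)=2^\ell B(y)$ for some $\ell\in\mathbb{Z}$. Let $k$ be sufficiently large and put
\[
n=k+\ell,\quad X=X_k(x)=X_n(y),\quad s=R_k(x),\quad a=\lfloor T_k(x)\rfloor+1.
\]
If $\bb\in\mathcal{E}_{n+1}$ satisfies $|r(\bb)-\phi(s+1/a)|\leq\rho(X^2)$, then $r:=r(b_1,\ldots,b_n)$ satisfies
\[
|r-\phi(s)|\leq X^{-7/4}.
\]
If $f$ and $g$ are the same target, then in fact $r=s$ and $r(\bb)=s+1/a$.
\end{lemma}

\begin{proof}
We may assume that $x$ and $y$ are typical. Let $\tau$ be the power of $2$ with $\tau/2\leq T_k(x)<\tau$, and put
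\[
\lambda=\log\tau,\quad K=\exp(\lambda^{0.12}),\quad H=\exp(\lambda^{0.13}).
\]
Define $\delta=\phi(s)-r$, $F(u)=\phi(s+u)-r$, and $G(t)=1/F(1/t)$.

We have $|\phi(s+1/a)-y|\ll\tau^{-2}$. Lemma~\ref{lem:typical}\,(i) at level $n+1$ gives $b_{n+1}\approx\tau$, and hence
\begin{equation}\label{eq:bad-a}
\frac1{K\tau}\leq F(1/a)\leq\frac K\tau,\quad \|G(a)\|\leq H^{-8},\quad |\delta|\leq\frac K\tau.
\end{equation}
By the same lemma at level $n$, at most $K^2$ points of $E_n$ lie within $K/\tau$ of $\phi(s)$.

Suppose that the conclusion fails. In general this gives $|\delta|\geq\tau^{-1.8}$. If the targets coincide, then it gives $r\neq s$, because $r=s$ would force $b_{n+1}=a$. In that case $r$ and $s$ are rational numbers with denominators $\lessapprox X$, so $|\delta|\geq1/(K\tau^2)$.

The numbers $t\in[\tau/2,\tau]$ with $1/(K\tau)\leq F(1/t)\leq K/\tau$ form an interval. On it, with $u=1/t$,
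\[
G''(t)=-\frac{u^3}{F^3}\bigl(2F'(F-uF')+uFF''\bigr)
=-\frac{u^3}{F^3}\bigl(2F'\delta+O(K\tau^{-2})\bigr).
\]
The error term is absent when $\phi$ is the identity. In either case, $K^{-3}|\delta|\ll|G''|\ll K^3|\delta|$. By Lemma~\ref{lem:lattice} with $N=\tau$, only $O(\tau/H)$ integers $a$ satisfy \eqref{eq:bad-a} for given $s$ and $r$.

Now fix $\tau$ and count all possibilities for a failure. There are at most $\lambda^2$ pairs $(k,n)$. There are $O(\tau)$ choices of $s$, since $s$ is bounded and $(s,s+1/\tau)$ misses $E_k$. For each of them there are at most $K^2$ choices of $r$. Every pair $(s,a)$ confines $\theta$ to an interval of length $O(\tau^{-2})$, which has probability at most $K\tau^{-2}$ by \eqref{eq:plain-mass}. The total probability is $O(\lambda^2K^3/H)$. This is summable over the powers $\tau$ of $2$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Adjoining a new target}
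Let $\mathcal{F}_j$ be the $\sigma$-algebra generated by the first $j$ moves of the plain process. For any events $A_j$ determined by the process, we have almost surely
\begin{equation}\label{eq:levy}
A_j\text{ occurs for all large }j\quad\Longrightarrow\quad\mathbb{P}(A_j\mid\mathcal{F}_j)\to1.
\end{equation}
This is L\'evy's zero--one law \cite[Chapter~14]{Williams}, applied to the events $\bigcap_{j\geq N}A_j$.

\begin{lemma}\label{lem:adjoin}
For every state and every target $g$, there is a strategy that almost surely leads, in finitely many moves, to a state that contains $g$ or whose interval is disjoint from the domain of $g$.
\end{lemma}

\begin{proof}
Run the plain process. Since $\theta$ has no atoms, we almost surely reach either an interval disjoint from the domain of $g$, or an interval inside it on which $0<\max|g'|\leq2\min|g'|$. We may assume that the initial interval is of the second kind.

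Call a state \emph{ready} if it admits a move all of whose outcomes contain $g$. Call it \emph{promising} if the standard move with boost $\lambda_1^{0.3}$, followed by the plain process, reaches a ready state with probability at least $1/2$. We will show that the plain process almost surely reaches a ready or a promising state.

This suffices. From a promising state, we follow the indicated process long enough to have probability at least $1/4$ of reaching a ready state, and we start again if we fail.

Put $y=g(\theta)$, which is almost surely typical. We distinguish three cases according to the outcome of the process.

\smallskip
\emph{Case 1: $B(y)$ resonates with the rate of no head.}
Say that $n$ \emph{fits} a state if $R_n$ has a constant value $s$ on $g(I)$, if $T_n$ varies on $g(I)$ by a factor of at most $2$, and if its maximum $T$ there satisfies
\begin{equation}\label{eq:fit}
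\lambda_p+\lambda_p^{0.9}\leq2\log T\leq2\lambda_1-\lambda_p^{0.9}.
\end{equation}

In the present case, infinitely many states of the process have a fitting $n$. Indeed, given a large $n$, take the last state with $\lambda_p<2\log X_n(y)$. By \eqref{eq:rate} and the absence of resonance,
\[
(1+c)\lambda_p\leq2\log X_n(y)\leq2(1-c)\lambda_1
\]
for some $c>0$ independent of $n$. In view of \eqref{eq:profile}, this gives both $|g(I)|=o(d_n(y))$ and \eqref{eq:fit}.

When $n$ fits, the points $s+1/a$ cut $g(I)$ into a large number $A\asymp T^2|g(I)|$ of cells. Put $\tau'=T^2\exp(\lambda_1^{0.3})$. Call the cell contained in $(s+1/a,s+1/(a-1)]$ \emph{good} if $s+1/a$ is an anchor of level $n+1$ and scale $\tau'$.

Apply Lemma~\ref{lem:coincidence} with $f=g$, and then Lemma~\ref{lem:typical}\,(ii). They show that almost surely, at all late states and for every fitting $n$, the cell containing $y$ is good. By \eqref{eq:levy}, the good cells eventually have conditional probability at least $1/2$. By \eqref{eq:fit}, the intervals of the next plain move are spaced much more finely than the preimages of the cells. Each cell thus has conditional probability $O(1/A)$, with an absolute constant. It follows that $\gg A$ cells are good.

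For every good cell other than the two extreme ones, let $g$ form a new last group, with anchor $s+1/a$ and scale $\tau'$, and let $I'$ be the preimage of its window. At a late state, \ref{S1} and \ref{S2} hold, and \ref{S3} follows from \eqref{eq:fit}. As in the proof of Lemma~\ref{lem:standard}, only $o(A)$ cells violate \ref{S4}. The uniform choice among the remaining good cells is a move with boost $\lambda_1^{0.3}$. Hence the state is ready.

\smallskip
In the other two cases, $B_f=2^\ell B(y)$ for a head $f$ and an integer $\ell$. There are countably many such pairs, so we fix one. Let $s_k$ be the anchor of $f$ at level $k$, and put
\[
\phi=g\circ f^{-1},\quad Y_k=\exp(B_f2^k).
\]
Let $M_k\sim(\log Y_k)^{0.3}$ be the value of $\lambda_1^{0.3}$ just before $f$ passes from level $k$ to level $k+1$.

Call a tuple in $\mathcal{E}_{k+\ell}$ \emph{tight} if its sum is within $\rho(Y_k)$ of $\phi(s_k)$, and \emph{locked} if its sum is within $Y_k^{-7/4}$ of $\phi(s_k)$. We have $s_k=R_k(f(\theta))$, and $s_{k+1}$ is its greedy extension. Lemma~\ref{lem:coincidence} therefore shows that, at all large levels, removing the last entry of a tight tuple leaves a locked tuple.

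\smallskip
\emph{Case 2: tight tuples exist at infinitely many levels.}
By Lemma~\ref{lem:typical}\,(i), there are finitely many tight tuples at each large level. The last entry of a tight tuple at level $k+1$ is $\approx Y_k$, so each tuple has at most one tight extension. Thus the tight tuples at all sufficiently large levels are the initial segments of finitely many infinite sequences, and they are all locked. There is at least one such sequence.

We claim that $\phi$ is affine with slope $1/m$, for an integer $m\geq1$, and that the partial sums $r_k$ of each such sequence eventually equal $\phi(s_k)$.

Start from a fixed tuple at a fixed large level, for which there are countably many choices, and follow its locked extensions for as long as they exist. Put
\[
\delta_k=\phi(s_k)-r_k,\quad G(t)=\frac1{\phi(s_k+1/t)-r_k}.
\]
For every candidate $a$, we have $1/G(a)=\phi'(s_k)/a+O(Y_k^{-7/4})$. If the choice of $a$ permits a locked extension by $b$, then $\phi'>0$ and
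\begin{equation}\label{eq:locked}
|G(a)-b|\leq Y_k^{-1.4}.
\end{equation}
If no two consecutive candidates satisfy $\|G(a)\|\leq Y_k^{-1.4}$, then the sequence survives this move with conditional probability at most $0.6$. Almost surely, it does not survive infinitely many moves of this kind.

For an infinite sequence and all large $k$, the mean value theorem therefore gives a point $\xi$ between two candidates with
\[
\|G'(\xi)\|\leq2Y_k^{-1.4}.
\]
Since $G'(\xi)=1/\phi'(s_k)+o(1)$, the number $1/\phi'(f(\theta))$ is a positive integer $m$. Unless the analytic function $\phi'$ is constant, this happens for only countably many $\theta$, and hence with probability zero. So we may assume that $\phi'=1/m$ identically.

Now $G(t)=mt/(1+m\delta_kt)$ and $G'(t)=m/(1+m\delta_kt)^2$. The bound for $\|G'(\xi)\|$ gives $|\delta_k|\lessapprox Y_k^{-2.4}$. Hence $G(a)=ma+o(1)$ for all candidates, and \eqref{eq:locked} forces $b=ma$. This means that $\delta_{k+1}=\delta_k$ for all large $k$. As $\delta_k\to0$, the claim follows.

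Consequently, for large $k$, the point $\phi(s_{k+1})$ lies in $E_{k+1+\ell}$, and no other point of this set is within $\rho(Y_{k+1})$ of it. By Lemma~\ref{lem:typical}\,(ii), it is an anchor of scale $m\tau^2e^{M_k}$, where $\tau$ is the scale of $s_k$. By \eqref{eq:levy}, for large $k$ the same is true of $\phi(s_k+1/a)$ for at least half of the candidates $a$. Restrict the standard move with boost $M_k$ to these candidates, and add $g$ to the group of $f$ with the anchor $\phi(s_k+1/a)$. Condition \ref{S2} holds by the claim, and \ref{S4} holds because $g$ maps $I'$ onto its window. Hence the state is ready.

\smallskip
\emph{Case 3: there are no tight tuples at large levels.}
Let $k$ be large, and put $n=k+\ell$, $L=\log Y_k$, and $M=M_k$. The candidate $a$ chosen at level $k$ satisfies
\begin{equation}\label{eq:left-behind}
d_{n+1}\bigl(\phi(s_k+1/a)\bigr)\geq\rho(Y_k^2).
\end{equation}
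Every $z$ within $Y_k^{-3/2}$ of $\phi(s_k+1/a)$ is within $d_n(y)/2$ of $y$, so $|h_i(z)-h_i(y)|\leq1$ for $i\leq n$. By \eqref{eq:profile}, all such $z$ satisfy
\begin{equation}\label{eq:past}
|h_n(z)-L|\leq L^{0.2},\quad S_n(z)\geq-L^{0.2}.
\end{equation}
Conditions \eqref{eq:left-behind} and \eqref{eq:past} depend only on the current state and on $a$. By \eqref{eq:levy}, they hold for at least $90\%$ of the candidates when $k$ is large.

Alter the process by using the boost $M$ in this move. Let $\widetilde\theta$ be the resulting point and put $z=g(\widetilde\theta)$. By \eqref{eq:atypical}, the probabilities that $z$ is not $(M,1/Y_k)$-typical are summable in $k$. Almost surely, the corresponding probabilities conditioned on the state before the altered move therefore tend to zero. Thus, for large $k$ and with conditional probability at least $1/2$, the number $z$ is $(M,1/Y_k)$-typical and the chosen candidate satisfies \eqref{eq:left-behind} and \eqref{eq:past}. We work on this event.

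Since $|z-\phi(s_k+1/a)|\lessapprox Y_k^{-2}e^{-M}$, conditions \eqref{eq:left-behind} and \eqref{eq:past}, together with Lemma~\ref{lem:elementary}\,(iii), give
\[
h_{n+1}(z)=2L+O(L^{0.2}).
\]
For $N\geq n$ we have $h_{N+1}\geq2h_N$, and hence $S_N\geq-L^{0.2}$. For $N>n$, Lemma~\ref{lem:budget} first gives $\Lambda_N\leq2h_N$, and then $S_N\leq M+3h_N^{0.11}$. In particular, $h_{N+1}\leq3h_N$ by \eqref{eq:increment}. Summing \eqref{eq:increment} by parts, we obtain
\[
2^{n+1}B(z)=h_{n+1}+\sum_{j\geq1}2^{-j-1}(S_{n+j+1}-S_{n+1}),
\]
so that
\begin{equation}\label{eq:half}
2L-O(L^{0.2})\leq2^{n+1}B(z)\leq2L+\frac M2+O(L^{0.2}).
\end{equation}
The new rate $\widetilde B_f$ of $f$, on the other hand, satisfies
\[
2^{k+1}\widetilde B_f=2L+M+O(L^{0.1}).
\]
As $M\sim L^{0.3}$, the ratio $2^\ell B(z)/\widetilde B_f$ is close to $1$ but smaller than $1$. So $B(z)$ does not resonate with $\widetilde B_f$.

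The rates of the other heads are unchanged. They do not resonate with $B_f$, and $2^\ell B(z)=B_f+o(1)$ by \eqref{eq:half}. For large $k$ they therefore do not resonate with $B(z)$ either. Case~1, applied to the plain process that follows the altered move, shows that a ready state is reached almost surely on our event. Hence the state before that move is promising.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\theta_0$ in the given interval. The point $1/2$, with $\tau_0=2$, is an anchor of level $1$ and any sufficiently large scale $\tau$. The interval $[\theta_0+1/\tau,\theta_0+2/\tau]$ and the single target $\theta\mapsto\theta-\theta_0+1/2$ thus form an initial state.

List the functions $f_j$, each with both conventions. Apply Lemma~\ref{lem:adjoin} to these targets one after another, making one plain move after each application. Let $\mu$ be the law of the limit point $\theta$.

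Almost surely, every listed target $f$ whose domain contains $\theta$ belongs to all late states. Since $\lambda_p\to\infty$ and $\lambda_p\leq2\lambda_1$, its anchor is replaced by a successor infinitely often. We obtain anchors $s_n$ at all large levels, with $s_{n+1}=s_n+1/a_n$, whose windows contain $f(\theta)$. Hence $R_n(f(\theta))=s_n$ and
\[
\frac1{a_n}<f(\theta)-s_n<\frac1{a_n-1},
\]
so $a_n$ is the greedy denominator. As noted after the definition of anchors, it can be appended to any tuple in $\mathcal{E}_n$ with sum $s_n$. This proves (i).

Every move increases $\lambda_p$ by at least $\lambda_p^{0.8}$. Thus only $O(L^{0.2})$ moves are made while $\lambda_p\leq2L$, and each has boost $O(L^{0.3})$. Now (ii) follows from \eqref{eq:mass}. By (ii), $\mu$ vanishes on every set of Hausdorff dimension less than one, which gives the last assertion.
\end{proof}

%%%%%

\section{Proofs of Theorem~\ref{thm:fields} and Corollary~\ref{cor:main}}

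\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Consider all nonconstant positive analytic functions $f$, on open intervals with rational endpoints, that satisfy $P(t,f(t))=0$ for some nonzero polynomial $P$ over $\mathbb{K}$. There are countably many of them, so Theorem~\ref{thm:main} provides a measure $\mu$. As $\mu$ has no atoms, $\mu$-almost every $\theta$ is transcendental over $\mathbb{K}$.

The numbers with irrationality exponent greater than $2$ form a countable union of sets of Hausdorff dimension less than one \cite{Jarnik}. So do the numbers that fail to be normal in some base; see \cite{Eggleston}. Each of our functions is locally bi-Lipschitz away from countably many points. Therefore, for $\mu$-almost every $\theta$, all the values $f(\theta)$ are eventually greedy, are normal in every base, and have irrationality exponent $2$.

Fix such a $\theta$, transcendental over $\mathbb{K}$. Let $x>0$ be algebraic over $\mathbb{K}(\theta)$ but not over $\mathbb{K}$. Clearing denominators in its minimal polynomial gives a polynomial $P$ over $\mathbb{K}$ for which $x$ is a simple root of $P(\theta,\cdot)$. The implicit function theorem yields a positive analytic function $f$ near $\theta$ with $f(\theta)=x$ and $P(t,f(t))=0$. If $f$ were constant, then $P(t,x)$ would vanish identically in $t$, and $x$ would be algebraic over $\mathbb{K}$. Hence $x$ is one of the values considered above.
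\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We define countable real closed fields $\mathbb{K}_\gamma$ for all countable ordinals $\gamma$. Let $\mathbb{K}_0$ be the field of real algebraic numbers. Given $\mathbb{K}_\gamma$, choose $\theta_\gamma$ by Theorem~\ref{thm:fields}, and let $\mathbb{K}_{\gamma+1}$ consist of the real numbers algebraic over $\mathbb{K}_\gamma(\theta_\gamma)$. Take unions at limit ordinals. The union of all these fields is uncountable and real closed, and each of its transcendental elements lies in some $\mathbb{K}_{\gamma+1}\setminus\mathbb{K}_\gamma$. This proves (i).

The numbers $\theta_\gamma$ are algebraically independent, so every element of the field that they generate is rational or transcendental. Its positive transcendental elements are covered by (i). All positive rational numbers are eventually greedy by \cite[Theorem~1]{KovacTang}. This proves (ii).

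For (iii), apply Theorem~\ref{thm:main} to the functions $\theta\mapsto\alpha+\theta$ on an interval $(0,\varepsilon)$. For (iv), given $t>0$, apply it to the functions $\theta$, $t-\theta$, and $t/\theta$ on $(0,t)$.
\end{proof}

%%%%%

\end{document}
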